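\documentclass[aps,prl,reprint,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\se}{\widetilde e_R}
\newcommand{\svr}{(\sigma v)_{\rm rec}}

\begin{document}

\title{Thermal Higgsino Dark Matter in GmSUGRA Compatible with Both the LZ Event and the Solar-Neutrino Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A full-density thermal Higgsino can produce the 248 keV recoil reported by LUX--ZEPLIN (LZ), but for the standard halo its annihilation in the Sun exceeds the IceCube limit by three to four orders of magnitude. We show that this conflict can be removed within the Minimal Supersymmetric Standard Model (MSSM). If the right-handed selectron is about 9 MeV heavier than the Higgsino, captured Higgsinos convert on solar iron into selectron--nucleus bound states, which do not annihilate with one another. The conversion is driven by the electron Yukawa coupling and takes about $5\times10^4$ years in the solar core. The annihilation rate falls to at most $2\times10^{16}\,{\rm s}^{-1}$, compared with a limit of $1.5\times10^{19}\,{\rm s}^{-1}$, and stays below that limit even if instant thermalization is assumed. Coannihilation moves the thermal mass to $0.87$ TeV, and the LZ event then requires a neutral splitting of $0.36$ MeV. We give one-loop Generalized Minimal Supergravity (GmSUGRA) boundary conditions for this spectrum, in which the selectron mass is finely tuned. The model predicts $10$ MeV events in xenon at about $1.5$ per tonne-year and a detector-stable selectron. We also find that the benchmarks previously proposed in GmSUGRA have splittings of $136$--$154$ MeV, over a hundred times their quoted values.
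\end{abstract}

\maketitle

\textit{Introduction.---}
The Higgsino is one of the few thermal dark matter (DM) candidates whose mass and couplings are both predicted. It is an electroweak doublet, and when it freezes out alone it has the observed abundance at a mass near $1.1$ TeV \cite{ADG,NS}.

The LZ experiment has reported one event with recoil energy $248\pm23\pm23$ keV in $2.84$ tonne-years, at a global significance of $2.6\sigma$ \cite{LZ}. Such a recoil is typical of endothermic scattering \cite{TSW}. The $Z$ boson turns the lighter neutral Higgsino $\chi_1$ into the heavier one, $\chi_2$, and the event can be fitted with $\delta\equiv m_{\chi_2}-m_{\chi_1}\simeq0.36$--$0.38$ MeV \cite{early,FT,DMS}. A splitting this small needs either gauginos near $10^7$ GeV \cite{Yin} or a bino--wino cancellation \cite{DW}.

The same interaction captures Higgsinos in the Sun. Pospelov and Ramani showed that IceCube data \cite{IC} then require $\delta>0.51$--$0.57$ MeV \cite{PR}, and other groups agree that the LZ range is excluded \cite{DMS,NLH,Bose}. The known ways out change the cosmology or the halo. One is a heavier Higgsino that is not a standard thermal relic \cite{Langhoff,FT}. The other is a fast halo component from the Large Magellanic Cloud, which leaves the thermal Higgsino marginally viable only if elastic cooling in the Sun is neglected \cite{FT}. In GmSUGRA \cite{GmS}, Khan \textit{et al.} \cite{Khan} reported one thermal spectrum in the LZ range and three others above the solar limit. None satisfies both conditions.

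We ask whether a single thermal spectrum can satisfy both, with the standard halo and only MSSM fields. The solar bound assumes that a captured Higgsino survives until it annihilates. That fails if a charged superpartner is close enough in mass for Coulomb binding to pay the difference:
\begin{equation}
 \chi_1+{\rm Fe}\to({\rm Fe}\,\se^-)+e^+ .
 \label{eq:rec}
\end{equation}
Recombination of this kind was proposed by Pospelov and Ritz \cite{PRitz}, developed as a laboratory signal by An, Pospelov and Pradler \cite{APP}, and searched for by KamLAND-Zen \cite{KLZ}. Berlin and Hooper noted that binding to nuclei can suppress the solar annihilation of millicharged particles \cite{BH}. What is new here, to our knowledge, is that Eq.~(\ref{eq:rec}) removes the solar limit on a neutral WIMP, and that for the Higgsino the electron Yukawa coupling has the right size to do so. All numbers below follow from the displayed formulas and the cited inputs. No spectrum generator or simulation is used.

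\textit{GmSUGRA realization.---}
We use the unification-scale relations of Refs.~\cite{GmS,Khan},
\begin{align}
 M_3&=\tfrac52M_1-\tfrac32M_2,&
 m_{Q_i}^2&=\tfrac56m_0^2+\tfrac16m_{E_i}^2,\nonumber\\
 m_{U_i}^2&=\tfrac53m_0^2-\tfrac23m_{E_i}^2,&
 m_{D_i}^2&=\tfrac53m_0^2-\tfrac23m_{L_i}^2,
 \label{eq:gms}
\end{align}
with $\mu$ and $m_A$ as inputs. These relations hold family by family. Unlike Ref.~\cite{Khan}, we let $m_{E_1}$ differ from $m_{E_2}=m_{E_3}$.

For real parameters and $|M_{1,2}|\gg|\mu|$, integrating out the gauginos gives the known result \cite{NS,DW}
\begin{equation}
 \delta=\mathcal R\,\frac{v^2}{4}\left|\frac{g'^2}{M_1}+\frac{g^2}{M_2}\right|,
 \label{eq:delta}
\end{equation}
up to terms suppressed by $\mu/M_{1,2}$. Here $v=246$ GeV, and $\mathcal R$ is a running factor that differs from unity by $10$--$15\%$.

Equation (\ref{eq:delta}) contradicts the benchmarks of Ref.~\cite{Khan}. They have positive $M_1$ and $M_2$, with bino masses of $31$--$33$ TeV and wino masses of $67$--$85$ TeV, so the two terms add. With $\mathcal R=1$, the points BP-LZ, BP-S1, BP-S2 and BP-S3 have
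\begin{equation}
 \delta=150,\ 136,\ 154,\ 149\ {\rm MeV},
 \label{eq:wrong}
\end{equation}
against quoted values of $0.37$--$1.34$ MeV.

The cross sections in that paper confirm this. The diagonal $Z$ coupling is $|N_{13}^2-N_{14}^2|=\delta|\cos2\beta|/2|\mu|$, and $\sigma^p_{\rm SD}\simeq0.04\,{\rm pb}\,(N_{13}^2-N_{14}^2)^2$ \cite{JKG}. Equation (\ref{eq:wrong}) gives $(1.6$--$2.2)\times10^{-10}$ pb, close to the tabulated $(1.7$--$2.8)\times10^{-10}$ pb. The quoted splittings would give $10^{-15}$--$10^{-14}$ pb.

We therefore place the gauginos and all scalars but one near or above $M_S=3\times10^7$ GeV. The light superpartners are the Higgsinos, of mass $m$, and the selectron, of mass $m+\Delta$. They interact through
\begin{equation}
 \mathcal L=\se^{\,*}\,\bar\chi_1(y_LP_L+y_RP_R)\,e+{\rm h.c.}
 \label{eq:L}
\end{equation}
For $\mu<0$, the couplings are $y_L=y_e/\sqrt2$ and $|y_R|\simeq g'^2v|\sin\beta-\cos\beta|/2M_1$.

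Supersymmetry fixes $y_e(M_S)=2.9\times10^{-6}/\cos\beta$. Below $M_S$ it obeys $16\pi^2\,d\ln y_e/d\ln Q=-(9g^2+3g'^2)/2$, which raises it by $13\%$. The Higgs mass requires $\tan\beta\simeq1.9$--$2.2$ for a TeV Higgsino with superpartners at $10^7$ GeV \cite{Yin}. Our stops are heavier, so we take $\tan\beta=1.9$. Then $y_e=7.0\times10^{-6}$, $|y_R|\simeq5\times10^{-7}$, and
\begin{equation}
 y^2\equiv y_L^2+y_R^2\simeq2.5\times10^{-11}.
 \label{eq:y}
\end{equation}

\textit{Inelastic kinematics and solar capture.---}
The selectron does not alter the $Z$ coupling. On a nucleus of mass $M$, the recoil spectrum depends on $m$ only through the number density and through
\begin{equation}
 v_{\min}=\frac{\delta+E_R(1+M/m)}{\sqrt{2ME_R}} .
\end{equation}
We show below that $m=0.87$ TeV. Lowering $m$ from $1.1$ TeV to this value raises the density by $26\%$. It leaves $v_{\min}$ in xenon unchanged if $\delta$ is lowered by $6$--$8$ keV, for $E_R=200$--$270$ keV. The standard-halo interval $360$--$370$ keV of Ref.~\cite{FT} thus maps to about $355$--$365$ keV, and we take $\delta=0.36$ MeV.

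Solar capture is dominated by iron. Its rate is \cite{PR}
\begin{equation}
 C=n_\chi\,\frac{G_F^2MQ_W^2}{4\pi}\int\!du\,\frac{f(u)}{u}\int\!dV\,n_{\rm Fe}\,I ,
 \label{eq:C}
\end{equation}
where $u$ is the speed far from the Sun and $Q_W\simeq28.8$. The factor $I=\int dE_R\,F_{\rm Helm}^2$ runs over allowed recoils with $E_R+\delta>mu^2/2$. We use the inputs of Ref.~\cite{DMS}. These are the standard halo with $mn_\chi=0.3\,{\rm GeV\,cm^{-3}}$, and a solar model with central values $\rho_c=150.5\,{\rm g\,cm^{-3}}$, $T_c=1.33$ keV and $X_{\rm Fe}=1.44\times10^{-3}$. The central iron density is $2.33\times10^{21}\,{\rm cm^{-3}}$.

For $u<350$ km/s we overestimate $I$ by setting $u=350$ km/s in the collision speed and dropping the capture condition. At $r/R_\odot=0,\,0.1,\,0.2$ the escape speeds are $1385,\,1322,\,1195$ km/s. The smallest momentum transfers are then $95,\,102,\,125$ MeV, which give $I=21,\,17,\,7.6$ keV. The enclosed masses are $0,\,0.08,\,0.34\,M_\odot$, and scattering closes near $0.56\,M_\odot$. The trapezoidal rule gives a mass integral of $5.5\,{\rm keV}\,M_\odot$. With $\int du\,f/u=2.8\times10^{-3}$ s/km over this range, Eq.~(\ref{eq:C}) yields $2.6\times10^{23}\,{\rm s^{-1}}$. Faster particles need $E_R>0.23$ MeV, where $I<2$ keV, and add less than $10\%$. Nickel and other elements add a similar amount. We adopt
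\begin{equation}
 C=3\times10^{23}\,{\rm s^{-1}} .
\end{equation}

The IceCube limit on the annihilation rate, for the $W^+W^-$ channel near 1 TeV, is \cite{PR}
\begin{equation}
 \Gamma_A<1.5\times10^{19}\,{\rm s^{-1}}.
 \label{eq:lim}
\end{equation}
The equilibrium rate $C/2$ exceeds it by four orders of magnitude, as found in Ref.~\cite{NLH}.

\textit{Analytic calculation.---}
Three quantities remain to be found: the thermal mass, the recombination cross section, and the high-scale inputs.

At freeze-out $\Delta\ll T$, so two selectron states share the abundance with eight Higgsino states \cite{GS}. The Higgsino average is $\sigma_Hv=(21g^4+3g^2g'^2+11g'^4)/512\pi m^2$ \cite{ADG}. Annihilation into hypercharge bosons gives the selectron average $\sigma_ev=g'^4/16\pi m^2=0.14\,\sigma_Hv$. Mixed channels are of order $y^2$. Hence
\begin{equation}
 \frac{\sigma_{\rm eff}}{\sigma_H}=\Big(\frac8{10}\Big)^2+0.14\Big(\frac2{10}\Big)^2=0.646 .
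\end{equation}
The freeze-out value of $m/T$ is essentially unchanged, and
\begin{equation}
 m\simeq1.08\,{\rm TeV}\times\sqrt{0.646}=0.87\ {\rm TeV}.
\end{equation}
We expect this rescaling to hold to about $5\%$. That sleptons lower the thermal Higgsino mass is known \cite{PP}.

This result assumes chemical equilibrium, which must be checked for so small a coupling \cite{Garny}. Consider $\se\gamma\to\chi_{1,2}\,e$ with photon energy $\omega\ll m$. In the selectron rest frame only electron exchange contributes, and the averaged squared amplitude is $4\pi\alpha y_e^2m/[\omega(1-\cos\theta)]$. The cross section is $\alpha y_e^2L/8m\omega$, where $L\simeq4$ is the forward logarithm cut off by the thermal mass. The crossed process $\se e^+\to\chi_{1,2}\gamma$ has the same rate. Integrating both with the thermal weight $1/[2\sinh(\omega/T)]$ gives
\begin{equation}
 \Gamma_{\rm conv}\simeq\frac{\alpha y_e^2L\,T^2}{32\,m}\simeq40\,H ,
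\end{equation}
where $H$ is the Hubble rate. The $W$ and $Z$ channels add to this. The relative abundances depart from equilibrium by $(H/\Gamma_{\rm conv})\,|d\ln Y/d\ln T|$, with $Y$ the comoving density. Averaged over freeze-out, this is below $10\%$ and shifts $m$ by at most about $2\%$.

We next compute Eq.~(\ref{eq:rec}), following Ref.~\cite{APP}. Let $k$ be the relative momentum and $\mu_N$ the reduced mass. Let $\phi_n$ be a bound state with binding energy $B_n$. The positron energy is
\begin{equation}
 E_n=B_n+k^2/2\mu_N-\Delta .
\end{equation}
The positron wavelength is much larger than the nucleus. With unit-normalized states, Eq.~(\ref{eq:L}) gives the spin-averaged squared matrix element $(y^2/8m)F\,|\widetilde\phi_n(k)|^2$. Here $\widetilde\phi_n=\int d^3r\,\phi_ne^{i\bm k\cdot\bm r}$, and $F$ is the Fermi factor of the positron. The $y_Ly_R$ interference is suppressed by $m_e/E_n$ and changes the rates by about $6\%$ or less. The golden rule, with positron density of states $Ep/2\pi^2$, gives
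\begin{equation}
 \svr=\frac{y^2}{8\pi m}\,J,\qquad J=\sum_nG(E_n)\,|\widetilde\phi_n(k)|^2,
 \label{eq:sv}
\end{equation}
where $G(E)=EpF$ for $E>m_e$ and zero otherwise. Numerically, $\svr=1.74\times10^{-36}\,{\rm cm^3s^{-1}}\times J/({\rm MeV^2fm^3})$.

We treat the nucleus as a uniform sphere of radius $R=\sqrt{5/3}\,r_{\rm rms}$. Inside it the potential is harmonic, so
\begin{equation}
 B_N=V_0-(N+\tfrac32)\omega_0,\quad V_0=\frac{3Z\alpha}{2R},\quad \omega_0^2=\frac{Z\alpha}{\mu_NR^3}.
\end{equation}
For iron, $R=4.83$ fm, $V_0=11.64$ MeV and $\omega_0=0.514$ MeV. The oscillator length is $b=(\mu_N\omega_0)^{-1/2}=1.24$ fm. The shells that matter, $N\le4$, have their turning points inside $R$.

Put $x=k^2b^2$. By Mehler's formula, the sum of $|\widetilde\phi_n|^2$ over shell $N$ is $(4\pi b^2)^{3/2}e^{-x}w_N(x)$, where
\begin{equation}
 \sum_Nw_Nt^N=(1-t^2)^{-3/2}\exp\frac{2xt}{1+t}.
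\end{equation}
Thus $w_0=1$, $w_1=2x$, $w_2=\frac32-2x+2x^2$ and $w_3=5x-4x^2+\frac43x^3$, and
\begin{equation}
 J_{\rm Fe}=85.3\,{\rm fm^3}\;e^{-x}\sum_Nw_N\,G\big(B_N+\tfrac12x\omega_0-\Delta\big).
 \label{eq:JFe}
\end{equation}
We use $F=z/(e^z-1)$ with $z=2\pi Z\alpha E/p$, which lies about $15\%$ below the relativistic Fermi function for iron.

Take $\Delta=9$ MeV. At $x=0$ the shells $N=0$ and $2$ contribute, with $E=1.87$ and $0.84$ MeV and $G=1.69$ and $0.24\,{\rm MeV^2}$. Higgsinos bound to the Sun have $x\lesssim2$. At $x=0,\,0.5,\,1,\,2$ the quantity $e^{-x}\sum w_NG$ equals $2.05,\,2.02,\,2.03,\,2.07\,{\rm MeV^2}$. The rate is therefore independent of velocity to good accuracy:
\begin{equation}
 \svr^{\rm Fe}=3.0\times10^{-34}\,{\rm cm^3s^{-1}},\quad
 \lambda_c=7.0\times10^{-13}\,{\rm s^{-1}}.
 \label{eq:lam}
\end{equation}
Here $\lambda_c=n_{\rm Fe}(0)\svr^{\rm Fe}$ is the conversion rate at the solar center. We have omitted nickel and the diffuse nuclear surface, both of which increase it.

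In xenon many levels are open and the sum becomes semiclassical: $J=\int d^3r\,G(V(r)-\Delta)$, where $V(r)$ is the depth of the Coulomb well. With $G\simeq FE^2$,
\begin{equation}
 \frac{J_{\rm Xe}}{4\pi F}=R^3\Big(\frac{s^2}{3}-\frac{2sV_0}{15}+\frac{V_0^2}{63}\Big)+\frac{(Z\alpha-R\Delta)^3}{3\Delta},
 \label{eq:JXe}
\end{equation}
where $s=V_0-\Delta$, $R=6.19$ fm and $V_0=18.84$ MeV. The relativistic Fermi factor is $F\simeq0.4$ at these energies.

Finally, we solve for the high-scale inputs. We take $M_1=M_2=M_3=M_{1/2}$, which satisfies Eq.~(\ref{eq:gms}), and vanishing trilinear terms. One-loop running with our light fields gives $\alpha_a^{-1}(M_S)=(49.7,\,34.9,\,22.6)$. The couplings approximately meet at $M_G\simeq10^{15}$ GeV, and $r_a\equiv\alpha_a(M_S)/\alpha_a(M_G)=(0.634,\,0.920,\,1.367)$. Equation (\ref{eq:delta}), with $M_a(M_S)=r_aM_{1/2}$ and $\mathcal R\simeq0.85$ from the equations of Ref.~\cite{NS}, fixes $M_{1/2}\simeq2.3\times10^7$ GeV.

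The one-loop scalar equations \cite{Martin} integrate to
\begin{align}
 m_\phi^2(M_S)={}&m_\phi^2(M_G)+\sum_a\frac{2C_a^\phi}{b_a}(1-r_a^2)M_{1/2}^2\nonumber\\
 &-\frac{1-r_1}{11}\,Y_\phi S-n_\phi I_t .
 \label{eq:rg}
\end{align}
Here $b_a=(\frac{33}5,1,-3)$, $C_a^\phi$ are the Casimirs, and $S={\rm Tr}(Ym^2)$ at $M_G$. The integer $n_\phi$ is $3,1,2$ for $H_u,Q_3,U_3$ and zero otherwise. For a mean $y_t^2\simeq0.44$, the top Yukawa term is $I_t\simeq0.073\,(m_{H_u}^2+m_{Q_3}^2+m_{U_3}^2)+0.1M_{1/2}^2$, with the masses taken at $M_G$.

We work in units of $M_{1/2}^2$ and choose $m_0^2=m_{E_{2,3}}^2=16$, $m_L^2=8$ and $m_A^2=4$. Equation (\ref{eq:gms}) then gives $S=m_{H_u}^2-m_{H_d}^2+\frac52m_{E_1}^2$. A light Higgs doublet requires $m_{H_u}^2=m_A^2\cos^2\beta$ and $m_{H_d}^2=m_A^2\sin^2\beta$ at $M_S$. A light selectron requires $m_{E_1}^2(M_S)\simeq0$. In terms of the values at $M_G$, these three conditions are
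\begin{align}
 m_{H_u}^2&=10.20+0.021\,S,\qquad m_{H_d}^2=2.87-0.017\,S,\nonumber\\
 m_{E_1}^2&=0.033\,S-0.109 .
\end{align}
They give $S=8.0$ and the spectrum in Table~\ref{tab:inputs}. All squared soft masses are positive at $M_G$, and the other sfermions remain heavy. The linear system is nonsingular, while $M_{1/2}$ and $\mu$ separately control $\delta$ and $m$. Small higher-order corrections therefore shift the inputs without removing the solution.

\textit{Results.---}
A recombined Higgsino does not return. The bound state cascades to its ground level, which lies $B_0-\Delta+m_e\simeq2.4$ MeV below the threshold for ${\rm Fe}+\chi_1+e^-$. This gap is $1800\,T_c$. No positive selectrons are made, and two bound states, each of charge $+25$, repel each other.

The remaining annihilation can be bounded without solving for the orbits. As in Refs.~\cite{PR,FT}, we describe the free Higgsinos by uniform spheres, but we allow any mixture of radii:
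\begin{equation}
 n(r)=\sum_jn_j\,\theta(a_j-r),\qquad n_j\ge0,\quad a_0\le a_j\le R_\odot .
\end{equation}
This covers every nonincreasing profile in the Sun that is flat inside $a_0$. Let $V(a)$ be the volume of a sphere and $N_{\rm Fe}(a)$ the number of iron nuclei within it. Recombination cannot remove particles faster than they are captured, so
\begin{equation}
 \sum_jn_j\,\svr N_{\rm Fe}(a_j)\le C .
\end{equation}
The triangle inequality gives $(\int n^2dV)^{1/2}\le\sum_jn_jV(a_j)^{1/2}$. Combining the two with $\Gamma_A=\frac12\langle\sigma v\rangle_{\rm ann}\int n^2dV$, we obtain
\begin{equation}
 \Gamma_A\le\frac{\langle\sigma v\rangle_{\rm ann}\,C^2}{2\,\svr^2}\;
 \max_{a_0\le a\le R_\odot}\frac{V(a)}{N_{\rm Fe}(a)^2}.
 \label{eq:bound}
\end{equation}
We use $\langle\sigma v\rangle_{\rm ann}=2.0\times10^{-26}\,{\rm cm^3s^{-1}}$, the value of Ref.~\cite{PR} scaled by $m^{-2}$.

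Let $M(a)$ be the enclosed solar mass. In solar units, $M(a)^2/V(a)$ grows as $a^3$ near the center. It equals $1.2,\,5.8,\,14,\,6.3,\,1$ at $a/R_\odot=0.05,\,0.1,\,0.2,\,0.5,\,1$. The maximum in Eq.~(\ref{eq:bound}) therefore lies at an endpoint.

The least favorable case is instant thermalization. The profile is then $e^{-r^2/r_\chi^2}$, with $r_\chi^2=3T_c/(2\pi G_N\rho_cm)$. Its effective volume is $V_{\rm th}=(2\pi)^{3/2}r_\chi^3=2.6\times10^{26}\,{\rm cm^3}$. Setting $V(a_0)=V_{\rm th}$ gives, at $\Delta=9$ MeV,
\begin{equation}
 \Gamma_A\le\frac{\langle\sigma v\rangle_{\rm ann}\,C^2}{2V_{\rm th}\lambda_c^2}=7\times10^{18}\,{\rm s^{-1}}.
 \label{eq:worst}
\end{equation}
This already satisfies Eq.~(\ref{eq:lim}), whatever the elastic cross section.

In fact the Higgsinos have no time to thermalize. Consider a collision at speed $w$ above the threshold $w_0=(2\delta/\mu_N)^{1/2}$. The outgoing speed is at least $[mw-M(w^2-w_0^2)^{1/2}]/(m+M)$. Minimizing over $w$ shows that the outgoing kinetic energy is at least
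\begin{equation}
 \delta\,(m-M)/M .
\end{equation}
Even for uranium this is $1.05$ MeV, corresponding to a speed $w'=470$ km/s. The solar potential rises no faster than $\Omega^2r^2/2$, with $\Omega^2=4\pi G_N\rho_c/3$. Every such orbit therefore reaches $r\ge w'/\sqrt2\,\Omega=0.07R_\odot$.

Further cooling is elastic and proceeds at the rate $\gamma\lesssim(2\rho_c\sigma_{\rm SI}w'/m)\sum_AX_AA^4$, where $\sum_AX_AA^4\simeq1.7\times10^4$. At the upper end of the predicted range, $\sigma_{\rm SI}=3.2\times10^{-49}\,{\rm cm^2}$ \cite{PR}, this gives $\gamma\lesssim5\times10^{-14}\,{\rm s^{-1}}$. Spin-dependent cooling is a hundred times slower. Since $\lambda_c\gtrsim14\gamma$, Higgsinos recombine before their orbits shrink appreciably.

We may thus take $a_0=0.05R_\odot$, which puts the maximum in Eq.~(\ref{eq:bound}) at $a=R_\odot$. There $M^2/V=1$, compared with $2.1\times10^{-3}$ for the thermal volume. Allowing for a mean iron fraction $15\%$ below the central one, Eq.~(\ref{eq:worst}) is reduced by a factor of $340$:
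\begin{equation}
 \Gamma_A\lesssim2\times10^{16}\,{\rm s^{-1}} .
 \label{eq:main}
\end{equation}
This is our main result. The rate lies about $700$ times below the IceCube limit, for a Higgsino that is thermal, makes up all the DM, and fits the LZ event. The conclusion would survive a twentyfold underestimate of $C$. Table~\ref{tab:rates} shows the dependence on $\Delta$.

The stored selectrons do not restore the signal. At most $4\times10^{40}$ accumulate over the solar age, with a peak density of about $5\times10^{14}\,{\rm cm^{-3}}$. This is $2\times10^{-7}$ of the iron density. Their coannihilation with free Higgsinos has $\sigma v\sim y^2g^2/16\pi m^2\sim3\times10^{-36}\,{\rm cm^3s^{-1}}$ and yields fewer than $10^{15}$ events per second. Second captures on an occupied nucleus number fewer than $10^{17}$ per second. Both figures assume full thermalization and are far smaller for the extended population.

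The main laboratory test is recombination on xenon. It releases $B_0-\Delta+m_e\simeq10$ MeV, far above the LZ recoil window. At $\Delta=9$ MeV, Eq.~(\ref{eq:JXe}) gives $\svr^{\rm Xe}=3\times10^{-32}\,{\rm cm^3s^{-1}}$, or about $1.5$ events per tonne-year. The KamLAND-Zen search used $1.67$ tonne-years of xenon with an efficiency near $94\%$ \cite{KLZ}, so we expect $2.3$ events. That is the 90\% limit a search would set with no background and no candidates, whereas the actual search has solar-neutrino and spallation backgrounds. Values $\Delta\gtrsim9$ MeV are thus at or below the sensitivity of this exposure. We have not reproduced the collaboration's likelihood, which is needed to decide on smaller $\Delta$. Carbon, oxygen and argon bind too weakly to react, so the large water, scintillator and argon targets are inert.

The free selectron decays to $\chi_{1,2}\,e$ with a width $y^2Ep/4\pi m$ per channel. Its lifetime is about $2\,\mu{\rm s}$, and its thermal population, proportional to $e^{-\Delta/T}$, disappears before light nuclei form. With $c\tau\simeq0.6$ km it is stable in a collider detector. The current limit on a directly produced long-lived right-handed slepton is about $0.5$ TeV \cite{CMS}.

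\textit{Conclusion.---}
The solar-neutrino exclusion of the thermal Higgsino interpretation of the LZ event is not unavoidable in the MSSM. A right-handed selectron $9$--$9.5$ MeV above a $0.87$ TeV Higgsino converts captured DM into inert bound states on iron. A single GmSUGRA spectrum then gives the relic density and the LZ splitting while satisfying the IceCube limit with the standard halo. The coupling responsible is not adjusted for this purpose: it is the electron Yukawa coupling at the $\tan\beta$ favored by the Higgs mass.

The price is a severe tuning. Placing $\Delta$ in this window fixes $m_{E_1}^2$ to about one part in $10^{14}$, in addition to the electroweak tuning of any spectrum with gauginos near $10^7$ GeV. We offer no explanation for it. The LZ fit and the Higgs mass are taken from published calculations for neighboring spectra. We have not refitted the high-energy LZ sideband, although that tension weakens at lower Higgsino mass \cite{Rodd,FT}. Unification-scale thresholds and proton decay are also left open.

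The mechanism can be tested soon. It requires positron events near $10$ MeV in xenon, at a rate that a few times the published KamLAND-Zen exposure would begin to probe. It also requires a long-lived charged scalar with the mass of the DM particle.

\begin{table}[t]
\caption{One-loop GmSUGRA solution for $M_{1/2}=2.3\times10^7$ GeV, $\tan\beta=1.9$ and $\mu\simeq-0.87$ TeV. Entries are squared soft masses in units of $M_{1/2}^2$. The last digit is indicative.}
\label{tab:inputs}
\begin{ruledtabular}
\begin{tabular}{lcc@{\qquad}lcc}
Field & $M_G$ & $M_S$ & Field & $M_G$ & $M_S$\\
\hline
$H_u$ & 10.4 & 0.87 & $Q_1$ & 13.4 & 14.3\\
$H_d$ & 2.7 & 3.1 & $U_1$ & 26.6 & 27.6\\
$E_1$ & 0.16 & $\simeq0$ & $Q_2,U_2$ & 16 & 17.0\\
$E_{2,3}$ & 16 & 15.8 & $Q_3$ & 16 & 13.8\\
$L_i$ & 8 & 8.4 & $U_3$ & 16 & 10.6\\
$D_i$ & 21.3 & 22.0 & & & \\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[t]
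\caption{Rates for $m=0.87$ TeV, $\delta=0.36$ MeV and $y^2=2.5\times10^{-11}$. The bounds on $\Gamma_A$ follow from Eq.~(\ref{eq:bound}) and are to be compared with $1.5\times10^{19}\,{\rm s^{-1}}$. The thermalized bound is a limiting case that the population does not reach.}
\label{tab:rates}
\scriptsize
\begin{ruledtabular}
\begin{tabular}{lccc}
$\Delta$ [MeV] & 8 & 9 & 9.5\\
\hline
$J_{\rm Fe}$ [MeV$^2$fm$^3$] & 600 & 172 & 72\\
$\lambda_c$ [s$^{-1}$] & $2.4\times10^{-12}$ & $7.0\times10^{-13}$ & $2.9\times10^{-13}$\\
$\Gamma_A$, $a_0=0.05R_\odot$ [s$^{-1}$] & $2\times10^{15}$ & $2\times10^{16}$ & $1\times10^{17}$\\
$\Gamma_A$, thermalized [s$^{-1}$] & $6\times10^{17}$ & $7\times10^{18}$ & $4\times10^{19}$\\
$J_{\rm Xe}$ [MeV$^2$fm$^3$] & $2.6\times10^4$ & $1.8\times10^4$ & $1.5\times10^4$\\
KamLAND-Zen events & 3.4 & 2.3 & 1.9\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
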